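\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GEN}[1]{\langle #1\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}

\title[Rational group algebras of metacyclic groups]{A short solution of the isomorphism problem for rational group algebras of finite metacyclic nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Garc\'ia-Bl\'azquez and del R\'io: among finite metacyclic groups, the rational group algebra determines the set $\pi$ of primes $p$ with a normal $p$-complement, and the Hall $\pi$-subgroup. The proof uses elementary character theory and no classification of metacyclic groups.
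\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a question that goes back to Higman's work on group rings \cite{Hig}.

\begin{quote}
\textbf{The Isomorphism Problem}: For a commutative ring $R$, can a finite group $G$ be recovered from the $R$-algebra $RG$?
\end{quote}

Over $\Z$ the answer is yes for metabelian groups, by Whitcomb \cite{Whi}, and no in general, by Hertweck \cite{Her}. Over $\Q$ it is yes for abelian groups, by Perlis and Walker \cite{PW}, but Dade's metabelian groups \cite{Dad} cannot be told apart over any field. Metacyclic groups lie between these two classes. Write $\pi_G$ for the set of prime divisors $p$ of $|G|$ such that $G$ has a normal Hall $p'$-subgroup. Our purpose is to give a simpler proof of the following result of Garc\'ia-Bl\'azquez and del R\'io \cite{GR1}.

\begin{maintheorem}\label{Main}
If two finite metacyclic groups $G$ and $H$ satisfy $\Q G\cong \Q H$, then $\pi_G=\pi_H$, and a Hall $\pi_G$-subgroup of $G$ is isomorphic to one of $H$.
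\end{maintheorem}

\begin{maincorollary}\label{Nilpotent}
If in addition $G$ is nilpotent, then $G\cong H$.
\end{maincorollary}

The argument in \cite{GR1} starts from the classification in \cite{GR0}. For one family of $p$-groups it derives a closed formula for the number of conjugacy classes of cyclic subgroups. For the other it counts conjugacy classes of elements and examines several Wedderburn components by means of strong Shoda pairs. The sequel \cite{GR2} removes nilpotency from Corollary~\ref{Nilpotent}, using Theorem~\ref{Main} as an ingredient. Choudhary and Prajapati \cite{CP} reproved the case of ordinary metacyclic $p$-groups, which omits a family of $2$-groups. They compute all the characters and Wedderburn components from King's classification \cite{Kin}. The analogous question for character tables is studied in \cite{HS}.

Our proof rests on one observation, Theorem~\ref{OneCharacter}. Two metacyclic $p$-groups with the same order and abelianization can be compared through the degree and field of values of a \emph{single} character. This treats all primes and both families together; only the dihedral, semidihedral and quaternion groups are set aside. We need no classification, Shoda pairs or class number formulas. Beyond textbook facts, the only result we quote is the Perlis--Walker theorem. From \cite{GR1} we keep the description of $\pi_G$, which we reprove, and the idea of looking at $p$-components, which appear here as $p$-characters.

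Section~\ref{Preliminaries} recalls the characters of a metacyclic group. Section~\ref{pGroups} deals with $p$-groups, and Section~\ref{General} contains the proof of Theorem~\ref{Main}.

The passage to Sylow subgroups needs care when $p=2$. Lemma~4.4 in the arXiv version of \cite{GR1} identifies the sum of the $2$-components of $\Q G$ with the group algebra of a Sylow $2$-subgroup. This fails for $\Q S_3\cong \Q\times\Q\times M_2(\Q)$, all of whose factors are $2$-components. Lemma~\ref{pCharacters} lists the additional characters, and our proof takes them into account.

\section{Notation and preliminaries}\label{Preliminaries}

\subsection{Number theory}

Throughout, $p$ is a prime, $d_p$ is the $p$-part of a positive integer $d$, and $\zeta_d$ is a primitive $d$-th root of unity in $\C$. We identify $U_d=(\Z/d\Z)^\times$ with $\Gal(\Q(\zeta_d)/\Q)$. For $r$ coprime to $d$, let $\GEN{r}_d$ be the subgroup of $U_d$ generated by $r$, let $o_d(r)$ be its order, and let $F_d(r)$ be its fixed field.

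Put $S(r,k)=1+r+\dots+r^{k-1}$. If $1<r\equiv 1 \pmod p$ and $k$ is a power of $p$, then
\begin{equation}\label{Lifting}
k\mid S(r,k), \qquad\text{and}\qquad S(r,k)_p=k \ \text{ if } (r-1)_p>2.
\end{equation}
For $k=p$ this follows from the binomial theorem, and in general from $S(r,pk)=S(r,k)S(r^k,p)$.

\subsection{Metacyclic groups and their characters}

All groups are finite. We write $g^h=h^{-1}gh$, and $g_p$, $g_{p'}$ for the $p$-part and $p'$-part of $g$. If $g^h=g^r$, then $(hg)^k=h^kg^{S(r,k)}$. The set of irreducible complex characters of $G$ is $\Irr(G)$. The \emph{field} of a character $\chi$ is the field $\Q(\chi)$ generated by its values.

Let $G=\GEN{a}\GEN{b}$, with $\GEN{a}$ normal of order $m$ and index $n$. Then
\begin{equation}\label{Presentation}
G=\GEN{a,b\mid a^m=1,\ b^n=a^s,\ a^b=a^r}
\end{equation}
for some integers $s\ge 1$ and $r>1$. Whenever we write such a presentation, it is understood that $|G|=mn$. We have $G'=\GEN{a^{r-1}}$. Since $b^n=a^s$ is central, $m$ divides both $r^n-1$ and $s(r-1)$.

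The following description is classical; see \cite{Bas,Mun}.

\begin{lemma}\label{Characters}
Let $G$ be given by \eqref{Presentation}. Take a root of unity $\alpha$ of order $d\mid m$, put $f=o_d(r)$, and take $\beta\in\C$ with
\[
\beta^{n/f}=\alpha^s.
\]
Then $a\mapsto\alpha$, $b^f\mapsto\beta$ defines a linear character of $\GEN{a,b^f}$. The induced character $\chi_{\alpha,\beta}$ of $G$ is irreducible, with degree $f$ and field $F_d(r)(\beta)$. Every element of $\Irr(G)$ arises in this way, and $\chi_{\alpha,\beta}=\chi_{\alpha',\beta'}$ if and only if $\beta'=\beta$ and $\alpha'=\alpha^{r^i}$ for some $i$.
\end{lemma}

\begin{proof}
The character $\lambda\colon a\mapsto\alpha$ of $\GEN{a}$ has stabilizer $T=\GEN{a,b^f}$, and $T/\ker\lambda$ is abelian. So the irreducible characters of $T$ over $\lambda$ are its $n/f$ extensions, one for each $\beta$. By the Clifford correspondence \cite[Theorem~6.11]{Isa}, induction maps them bijectively to the irreducible characters of $G$ over $\lambda$. Conjugation by powers of $b$ moves $\alpha$ through the $\alpha^{r^i}$ and fixes $\beta$. This gives the parametrization. A Galois automorphism $\sigma$ sends $\chi_{\alpha,\beta}$ to $\chi_{\sigma(\alpha),\sigma(\beta)}$. Hence it fixes $\chi_{\alpha,\beta}$ exactly when it fixes $\beta$ and every element of $F_d(r)$.
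\end{proof}

\subsection{Invariants of the rational group algebra}

\begin{lemma}\label{Invariants}
If $\Q G\cong\Q H$, then $|G|=|H|$ and $G/G'\cong H/H'$. Moreover, there is a bijection $\Irr(G)\to\Irr(H)$ that preserves degrees, fields and realizability over $\R$.
\end{lemma}

\begin{proof}
The dimension of $\Q G$ is $|G|$, and its largest commutative quotient is $\Q(G/G')$. By \cite{PW}, finite abelian groups with isomorphic rational group algebras are isomorphic. For the bijection, regard representations as algebra homomorphisms from $\Q G$ to real or complex matrices. The field of a character is generated by the traces of the matrices in the image.
\end{proof}

\section{Comparing metacyclic $p$-groups}\label{pGroups}

Let $P$ be a non-abelian $p$-group given by \eqref{Presentation}, and put
\[
e=(r-1)_p=[\GEN{a}:P'].
\]
Then $1<e<m$. We call the presentation \emph{adapted} if
\[
e\mid s\mid m \qquad\text{and}\qquad s\mid S(r,n).
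\]
This is a weak version of the normal forms in \cite{Kin,GR0}. We only need its existence.

\begin{lemma}\label{Adapted}
Let $P$ be a non-abelian $p$-group with a cyclic normal subgroup $A$ such that $P/A$ is cyclic. Then $P$ has an adapted presentation in which $\GEN{a}=A$ or $s=e$.
\end{lemma}

\begin{proof}
In any factorization $P=\GEN{a}\GEN{b}$ with $\GEN{a}$ normal, the generator $a$ can be chosen so that $s=[P:\GEN{b}]$. Then $1<s\mid m$. Take $\GEN{a}=A$, and take $b$ of the largest possible order. As $|ba|\le |b|$, the element $(ba)^n=a^{s+S(r,n)}$ lies in $\GEN{b^n}=\GEN{a^s}$. Thus $s\mid S(r,n)$, and we are done if $e\le s$.

Suppose that $s<e$. Then $e>2$, so $s\mid n$ by \eqref{Lifting}, and
\[
P'=\GEN{a^e}\subseteq\GEN{a^s}=\GEN{b^n}\subseteq\GEN{b^s}.
\]
Hence $b^a=b^w$ for some $w>1$, and $(w-1)_p=[\GEN{b}:P']=ne/s>2$. By \eqref{Lifting}, the elements $(ab^i)^s=a^sb^{iS(w,s)}$ run through $\GEN{b^s}$ as $i$ varies. Choose $a_0=ab^i$ with $\GEN{a_0^s}=P'$. Then $\GEN{a_0}$ is normal, $P=\GEN{a_0}\GEN{b}$, and $[\GEN{a_0}:P']=s=[P:\GEN{b}]$. This factorization has parameters $e_0=s_0=s$ and $n_0=ne/s$. Since $s_0\mid n_0$, it gives an adapted presentation by \eqref{Lifting}.
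\end{proof}

\begin{lemma}\label{Properties}
Let $P$ be given by an adapted presentation.
\begin{enumerate}
\item $P/P'=\GEN{aP'}\times\GEN{bP'}\cong C_e\times C_n$ and $e\le n$. So $|P|$ and $P/P'$ determine $e$, $n$ and $m$.
\item If $n>2$, then $o_s(r)$ divides $n/e$.
\item If $n=2$, then $P$ is dihedral, generalized quaternion or semidihedral.
\item If $e\mid d\mid m$, the roots of unity of $p$-power order in $F_d(r)$ are the $e$-th roots of unity. In particular, $\zeta_e\in\Q(\chi)$ for every non-linear $\chi\in\Irr(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The decomposition holds because $e\mid s$. If $e=2$, then $e\le n$ as $P$ is not cyclic. If $e>2$, then $e\le s\le S(r,n)_p=n$.

(2) Put $w=r^{n/e}$. Either $e>2$, or $e=2$ and $n/e$ is even; in both cases $(w-1)_p>2$. By \eqref{Lifting}, $(r^n-1)_p=e(w-1)_p$. As $es$ divides $(r-1)S(r,n)=r^n-1$, we get $s\mid w-1$.

(3) Here $e=2$, so $m\mid 2s$ and $s\mid r+1$. Hence $(s,r)$ is $(m,-1)$, $(m/2,-1)$ or $(m/2,m/2-1)$, with $r$ read modulo $m$. These give the three groups; in the last case $m\ge 8$ and $(ba)^2=1$.

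(4) The roots in question are the $d$-th roots of unity $\zeta$ with $\zeta^r=\zeta$. If $\chi_{\alpha,\beta}$ is non-linear, the order of $\alpha$ exceeds $e$.
\end{proof}

For the rest of this section, $P_1$ and $P_2$ are non-abelian $p$-groups with adapted presentations having the same $m$, $n$ and $e$, where $n>2$. The other parameters of $P_i$ are $s_i$ and $r_i$.

\begin{lemma}\label{Isomorphism}
If $s_1=s_2=s$ and $\GEN{r_1}_s=\GEN{r_2}_s$, then $P_1\cong P_2$.
\end{lemma}

\begin{proof}
As $|P_1|=|P_2|$, it suffices to find generators of $P_1=\GEN{a,b}$ satisfying the relations of $P_2$. For $p\nmid k$, passing to $(a^k,b^k)$ replaces $r_1$ by $r_1^k$ and keeps the other relations. If $e>2$, then by \eqref{Lifting} both $r_1$ and $r_2$ generate the kernel of $U_m\to U_e$, which has order $m/e$. So a suitable $k$ works.

Let $e=2$. With a suitable odd $k$ we arrange that $r_1\equiv r_2\pmod s$. If $r_1\equiv r_2\pmod m$, we are done. Otherwise $m=2s$ and $r_2\equiv r_1+s\pmod m$, and $4\mid s$ because $r_1\equiv r_2\equiv 3\pmod 4$. Put $c=b^{n/2}$ and $z=c^2=a^s$, so that $z$ is a central involution. By Lemma~\ref{Properties}(2), $a^c$ is $az$ or $a$.

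If $a^c=az$, use the generators $(a,bc)$. Indeed, $a^{bc}=a^{r_1}z=a^{r_2}$, and $(bc)^n=z$ because $4\mid n$.

If $a^c=a$, use $(ac,b)$. Indeed, $(ac)^s=z=b^n$, $(ac)^m=1$ and $(ac)^{r_2}=a^{r_1}zc^3=a^{r_1}c=(ac)^b$.
\end{proof}

\begin{theorem}\label{OneCharacter}
Assume that $s_1\le s_2$, and let $\psi=\chi_{\zeta_{s_2},1}\in\Irr(P_2)$. If $s_2=e$, or if some irreducible character of $P_1$ has the same degree and field as $\psi$, then $P_1\cong P_2$.
\end{theorem}

\begin{proof}
We check the hypotheses of Lemma~\ref{Isomorphism}. They are clear if $s_2=e$, so let $s_2>e$. Then $\psi$ has degree $f=o_{s_2}(r_2)>1$ and field $K=F_{s_2}(r_2)$. Let $\chi_{\alpha,\beta}\in\Irr(P_1)$ have this degree and field, and let $d$ be the order of $\alpha$. As $f>1$, we have $d>e$.

Since $\beta\in K$, Lemma~\ref{Properties}(4) gives $\beta^e=1$, and then $\beta\in F_d(r_1)$. Therefore $K=F_d(r_1)$ and
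\[
\varphi(d)=f\,[K:\Q]=\varphi(s_2).
\]
So $d=s_2$, and $\GEN{r_1}_d=\GEN{r_2}_d$ by the Galois correspondence. Finally, $e\mid n/f$ by Lemma~\ref{Properties}(2) applied to $P_2$. Hence $\alpha^{s_1}=\beta^{n/f}=1$. This means that $s_2\mid s_1$, so $s_1=s_2$.
\end{proof}

\section{The Hall $\pi_G$-subgroup of a metacyclic group}\label{General}

Let $G=\GEN{x}\GEN{y}$ with $\GEN{x}$ normal, and let $p$ divide $|G|$. Put
\[
A=\GEN{x_p},\qquad P=\GEN{x_p,y_p},\qquad N=\GEN{x_{p'},y_{p'}}.
\]
Then $G=PN$, where $P$ is a Sylow $p$-subgroup and $N$ is a Hall $p'$-subgroup. The next criterion comes from the proof of \cite[Lemma~4.3]{GR1}.

\begin{lemma}\label{Primes}
We have $p\notin\pi_G$ if and only if $p$ divides $|G'|$ and the Sylow $p$-subgroup $(G/G')_p$ is cyclic. If $p\in\pi_G$, then $N$ is normal and $P/P'\cong (G/G')_p$.
\end{lemma}

\begin{proof}
If $y_{p'}$ centralizes $A$, then it is central modulo $\GEN{x_{p'}}$, so $N$ is normal. Thus $p\in\pi_G$ and $(G/G')_p\cong P/P'$. If this group is cyclic, then so is $P$, and $p\nmid |G'|$.

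Otherwise $y_{p'}$ induces a non-trivial $p'$-automorphism of the cyclic $p$-group $A$, so $1\ne A=[A,y_{p'}]\subseteq G'$. Then $p$ divides $|G'|$ and $(G/G')_p$ is cyclic. Also $p\notin\pi_G$, since a normal Hall $p'$-subgroup would contain $y_{p'}$ and centralize $A$.
\end{proof}

Now let $p\in\pi_G$. Call $\chi\in\Irr(G)$ a \emph{$p$-character} if its degree is a power of $p$ and $\Q(\chi)\subseteq\Q(\zeta_{p^k})$ for some $k$. Through $P\cong G/N$, we regard the elements of $\Irr(P)$ as $p$-characters of $G$. For $f$ dividing $[P:A]$, let $P(f)$ be the subgroup of index $f$ in $P$ that contains $A$.

\begin{lemma}\label{pCharacters}
Let $p\in\pi_G$.
\begin{enumerate}
\item If $p$ is odd, each $p$-character of $G$ has the degree and field of some element of $\Irr(P)$.
\item If $p=2$, there is a set $D$ of divisors $f>1$ of $[P:A]$ such that the $2$-characters outside $\Irr(P)$ correspond bijectively to the pairs $(f,\theta)$ with $f\in D$ and $\theta\in\Irr(P(f)/P')$. The character attached to $(f,\theta)$ has degree $f$ and field $\Q(\theta)$. If $P/P'\cong C_2\times C_2$, it is realizable over $\R$.
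\end{enumerate}
\end{lemma}

\begin{proof}
Write $x^y=x^t$ and $y^l=x^u$, where $l=[G:\GEN{x}]$, and apply Lemma~\ref{Characters} to $G$. Let $\chi=\chi_{\alpha,\beta}$ be a $p$-character of degree $f$. Let $d$ be the order of $\alpha$, and put $q=d/d_p$. The condition on $\Q(\chi)$ gives $\beta_{p'}=\pm1$ and $F_d(t)\subseteq\Q(\zeta_{d_p})$. So $\GEN{t}_d$ contains the second factor of $U_d=U_{d_p}\times U_q$, that is,
\[
\GEN{t}_d=\GEN{t}_{d_p}\times U_q.
\]
This is a cyclic $p$-group, of order $f$, so one of the two factors is trivial.

Suppose that $U_q=1$. Then $\alpha_{p'}=\pm1$, so $x_{p'}$ acts as a scalar $\pm1$ in the representation affording $\chi$. So does $y_{p'}$, because $y^f$ acts as the scalar $\beta$ and $f$ is a power of $p$. Thus $N$ acts by scalars $\pm1$. Hence $\chi|_P$ is irreducible with the same field as $\chi$. If $p=2$, then $N$ acts trivially and $\chi\in\Irr(P)$.

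Suppose that $U_q\ne1$. Then $|U_q|$ is even, so $p=2$; this proves (1). As $q$ is odd and $U_q$ is a cyclic $2$-group, $q$ is prime. Moreover $f=o_q(t)=q-1$ and $t\equiv1\pmod{d_2}$.

Accordingly, let $D$ consist of the powers $f>1$ of $2$ such that $q=f+1$ is a prime divisor of $|x|$ with $o_q(t)=f$. For such $f$ we have $f\mid l_2=[P:A]$ and $q\mid u$, because $|x|$ divides $t^l-1$ and $u(t-1)$. Replacing $\alpha$ by some $\alpha^{t^i}$, we see that every $2$-character outside $\Irr(P)$ is $\chi_{\zeta_q\gamma,\beta}$, where $f=q-1\in D$ and $\gamma,\beta$ are roots of unity of $2$-power order with
\[
\gamma^{|x|}=\gamma^{t-1}=1,\qquad \beta^{l/f}=\gamma^u.
\]
Conversely, by Lemma~\ref{Characters}, distinct such triples $(f,\gamma,\beta)$ give distinct $2$-characters. These are non-trivial on $N$, with degree $f$ and field $\Q(\gamma,\beta)$. The displayed equations say exactly that $x\mapsto\gamma$, $y^f\mapsto\beta$ defines a character of the abelian group $\GEN{x,y^f}/G'$. The characters of $2$-power order of this group correspond to the characters $\theta$ of its Sylow $2$-subgroup, which is isomorphic to $P(f)/P'$. This gives the bijection.

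Finally, let $P/P'\cong C_2\times C_2$. Then $f=2$ and $q=3$. As $(G/G')_2$ has exponent $2$, we have $\gamma=\pm1$ and $\beta=1$. So $x$ acts as $\operatorname{diag}(\alpha,\alpha^{-1})$ and $y$ interchanges the two coordinates. This is equivalent to a real representation by a rotation and a reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Write $G_1=G$ and $G_2=H$. Lemmas~\ref{Invariants} and~\ref{Primes} give $\pi_{G}=\pi_{H}$. A Hall $\pi_G$-subgroup of $G_i$ has a normal $p$-complement for every $p$, so it is the direct product of its Sylow subgroups. We therefore fix $p\in\pi_G$, take $A_i\subseteq P_i\subseteq G_i$ as above, and show that $P_1\cong P_2$.

By the same lemmas, $|P_1|=|P_2|$ and $P_1/P_1'\cong P_2/P_2'$. So we may assume that both groups are non-abelian. Choose presentations as in Lemma~\ref{Adapted}, starting from $A_1$ and $A_2$. They share $m$, $n$ and $e$ by Lemma~\ref{Properties}(1), and by symmetry we may assume that $s_1\le s_2$.

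The bijection of Lemma~\ref{Invariants} matches the $p$-characters of $G_1$ with those of $G_2$. If $p=2$, let $D_i$ be the set given by Lemma~\ref{pCharacters}(2) for $G_i$. The squares of the degrees of the $2$-characters of $G_i$ add up to
\[
|P_i|+[P_i:P_i']\sum_{f\in D_i}f.
\]
Hence $D_1=D_2$, by uniqueness of binary expansions.

\smallskip
\noindent\textbf{Case 1}: $n=2$. Each $P_i$ is one of the groups in Lemma~\ref{Properties}(3). All irreducible characters of a dihedral group are realizable over $\R$. Those of a generalized quaternion group are real-valued, but not all realizable over $\R$. Those of a semidihedral group are not all real-valued. By Lemma~\ref{pCharacters}(2), the $2$-characters of $G_i$ satisfy the same one of these three alternatives as $\Irr(P_i)$. Hence $P_1\cong P_2$.

\smallskip
\noindent\textbf{Case 2}: $n>2$. Suppose that $P_1\not\cong P_2$. Let $f$ and $K$ be the degree and field of the character $\psi$ in Theorem~\ref{OneCharacter}. By that theorem $s_2>e$, so that $f>1$, and no element of $\Irr(P_1)$ has degree $f$ and field $K$. But some $p$-character of $G_1$ does. By Lemma~\ref{pCharacters}, we have $p=2$ and $f\in D_1=D_2$, and $K$ is generated by a root of unity of $2$-power order. Thus $K=\Q(\zeta_e)$, by Lemma~\ref{Properties}(4).

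Let $c_i$ be the number of irreducible characters of $G_i$ of degree $f$ with values in $K$. These are $2$-characters, and $c_1=c_2$. Those outside $\Irr(P_i)$ correspond to the $\theta\in\Irr(P_i(f)/P_i')$ with $\theta^e=1$.

No element of $\Irr(P_1)$ is counted in $c_1$, since its field would be exactly $K$ by Lemma~\ref{Properties}(4). The abelian group $P_1(f)/P_1'$ is generated by two elements, so $c_1\le e^2$.

In $P_2$ we have $A_2=\GEN{a}$, because $s_2>e$. Hence $P_2(f)/P_2'\cong C_e\times C_{n/f}$, and $e\mid n/f$ by Lemma~\ref{Properties}(2). This group provides $e^2$ characters $\theta$, and $\psi$ is counted as well. So $c_2>e^2\ge c_1$, a contradiction.
\end{proof}

For nilpotent $G$, the set $\pi_G$ contains every prime divisor of $|G|=|H|$. The Hall subgroups in Theorem~\ref{Main} are then $G$ and $H$ themselves, which proves Corollary~\ref{Nilpotent}.

\end{document}
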